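\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\begin{document}

\title{When Does the Bass--Tate Lemma Hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weibel and Zakharevich asked whether, for a Galois extension $E/F$ of
prime degree, the group $K_2E$ is generated by the symbols having one
entry in $F$. We prove this for every perfect field $F$ containing the
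algebraic closure of a finite field, and up to torsion at the
characteristic without perfectness. No condition is placed on the
degrees of the finite extensions of $F$. For fields of characteristic
$\ell\ne 0,p$ containing a suitable finite field, we deduce that the
annihilator of a degree one class in mod $p$ Galois cohomology is
generated in degree one. If such a field has cohomological dimension
at most two, then it satisfies Positselski's Koszulity conjecture.
\end{abstract}


\maketitle

\parskip=6pt plus 2pt minus 2pt

Let $E/F$ be a Galois extension of prime degree $p$, and write $K_nF$
for the $n$th Milnor $K$-group of $F$. A lemma of Bass and Tate
\cite{BT} states that
\begin{equation}\label{eq:bt}
    K_nE = K_{n-1}F\cdot K_1E \qquad (n\ge 1),
\end{equation}
provided that every finite extension of $F$ has $p$-power degree.
Weibel and Zakharevich ask in \cite[Question~0.5]{WZ} whether
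\eqref{eq:bt} holds without this proviso. The usual passage to an
extension $F'/F$ of degree prime to $p$ does not decide the matter,
because there is no evident reason for the norm of a symbol with an
entry in $F'$ to be a sum of symbols with an entry in $F$.

Our main result answers the question for perfect fields containing an
algebraically closed field of positive characteristic.

\begin{theorem}\label{th:main}
    Let $\ell$ be a prime, $F$ a field containing
    $\overline{\F}_\ell$, and $E/F$ a Galois extension of prime
    degree. Let $n\ge 1$.
    \begin{enumerate}
        \item If $F$ is perfect, then $K_nE=K_{n-1}F\cdot K_1E$.
        \item In general, $K_nE/(K_{n-1}F\cdot K_1E)$ is an
        $\ell$-primary torsion group.
    \end{enumerate}
\end{theorem}

Equality \eqref{eq:bt} was known for all $F$ when $p\le 3$ (see
\cite{BT,Me}), and for larger $p$ when $F$ has no proper extension of
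degree at most $p/2$ \cite[Theorem~9]{P1}. For an arbitrary field,
Becher \cite{Be} proved that $K_*E$ is generated over $K_*F$ in
degrees at most $\log_2p$.

We turn to Galois cohomology. Let $H^n(F)$ denote the $n$th cohomology
group of the absolute Galois group of $F$ with coefficients in $\Fp$.
When $F$ contains a primitive $p$th root of unity, let $(a)\in H^1(F)$
be the Kummer class of $a\in F^\times$, and let $\ann(a)$ be its
annihilator in $H^*(F)$. Positselski conjectured that $\ann(a)$ and
$H^{\ge1}(F(\sqrt[p]{a}))$ are Koszul $H^*(F)$-modules
\cite[Conjecture~16]{P1}. In particular, they should be generated in
degree one. He proved this for fields with no proper extension of
degree at most $p/2$ \cite[Theorem~9 and Corollary~13]{P1}.

\begin{theorem}\label{th:ann}
    Let $p\ne\ell$ be primes. There is a finite field $k_{p,\ell}$ of
    characteristic $\ell$, containing a primitive $p$th root of unity,
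    with the following property. If $F$ is a field containing
    $k_{p,\ell}$, if $a\in F^\times\setminus F^{\times p}$, and if
    $E=F(\sqrt[p]{a})$, then
    \begin{enumerate}
        \item $H^n(E)=\res H^{n-1}(F)\cup H^1(E)$ for all $n\ge1$;
        \item the ideal $\ann(a)$ is generated by the classes
        $(N_{E/F}\,e)$, $e\in E^\times$.
    \end{enumerate}
\end{theorem}

Positselski also conjectured that the algebra $H^*(F)$ is Koszul
whenever $F$ contains a primitive $p$th root of unity, and he proved
this for local and global fields \cite{P2}. For fields with finitely
many $p$th-power classes it follows from \cite{MPPT} together with the
recently announced proof of the elementary type conjecture \cite{ET}.
We obtain it in dimension two, in the stronger form called universal
Koszulity in \cite{MPPT}.

\begin{theorem}\label{th:koszul}
    Let $p\ne\ell$ be primes and $F$ a field containing $k_{p,\ell}$
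    such that $H^3(F)=0$. Then every ideal of $H^*(F)$ generated in
    degree one has a linear free resolution. In particular, $H^*(F)$
    is a Koszul algebra, and $\ann(a)$ is a Koszul module for each
    $a\in F^\times\setminus F^{\times p}$.
\end{theorem}

Theorem~\ref{th:koszul} applies, for instance, to the function field of
any surface over an algebraically closed field of characteristic
$\ell$.

Our method depends on the Frobenius map and gives nothing in
characteristic zero. We also leave open the $\ell$-primary part of the
question for imperfect fields, and the case of fields with too few
constants.

The proof runs as follows. A failure of \eqref{eq:bt} produces a
nonzero character $\psi$ of the multiplicative group of an auxiliary
extension $L/F$ of degree $m<p$. Frobenius forces $\psi$ to be
multiplicative for a second field structure on the vector space $L$.
Comparing the two structures, we find many linear maps preserving
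$\psi$, and these suffice to show that both $p$ and $m$ kill $\psi$.

Section~\ref{se:background} collects the results that we quote.
Section~\ref{se:lemmas} constructs $\psi$ and studies its symmetries.
Theorems~\ref{th:main}, \ref{th:ann} and \ref{th:koszul} are proved in
sections~\ref{se:main}, \ref{se:ann} and \ref{se:koszul}, respectively.

\section{Milnor $K$-theory and Perfect Rings}\label{se:background}

The ring $K_*F$ is generated by the group $K_1F=F^\times$, subject to
the relations $\{x,1-x\}=0$. These imply $\{x,y\}=-\{y,x\}$ and
$\{x,x\}=\{-1,x\}$. The map sending a nonzero Laurent series to its
leading coefficient induces a ring homomorphism $K_*F((t))\to K_*F$.
For these facts see \cite[\S\S1--2]{Mi}.

The next theorem is needed only in sections~\ref{se:ann} and
\ref{se:koszul}. Part (1) is the theorem of Rost and Voevodsky
\cite{Vo}. For part (2) see \cite[Proposition~2]{P1} or
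\cite[Theorem~7]{LMS}.

\begin{theorem}\label{th:nr}
    Let $F$ contain a primitive $p$th root of unity.
    \begin{enumerate}
        \item The norm residue map $K_*F/p\to H^*(F)$ is a ring
        isomorphism.
        \item If $E=F(\sqrt[p]{a})$ has degree $p$ over $F$, then for
        all $n\ge 0$ the sequence
        \begin{equation*}
            H^n(E)\xrightarrow{\cor}H^n(F)
            \xrightarrow{(a)\cup-}H^{n+1}(F)
        \end{equation*}
        is exact.
    \end{enumerate}
\end{theorem}

A ring of characteristic $\ell$ is \emph{perfect} if $x\mapsto x^\ell$
is bijective on it.

\begin{theorem}\label{th:perfect}
    Let $R\subset H$ be an integral extension of perfect rings.
    Suppose that any two homomorphisms from $H$ to a field which agree
    on $R$ are equal. Then $R=H$.
\end{theorem}

Indeed, $\Spec H\to\Spec R$ is integral, surjective and radicial, and
so is a universal homeomorphism \cite[18.12.11]{EGA}. A universal
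homeomorphism of perfect schemes is an isomorphism by
\cite[Lemma~3.8]{BS}.

We count a field among its own valuation rings. The integral closure
of a subring $R$ in a field $F$ is the intersection of the valuation
rings of $F$ containing $R$, and each prime ideal of $R$ is the center
of one of these.

\section{Notation and Lemmas}\label{se:lemmas}

Throughout this section $k=\overline{\F}_\ell$, the field $F$ is
perfect and contains $k$, and $E/F$ is Galois of prime degree $p$. We
work inside an algebraic closure $\overline F$. Write $E=F(\theta)$,
and define an affine function $\tau$ on $\overline F$, according to the
following two cases:
\begin{itemize}
    \item \emph{the Kummer case:} $p\ne\ell$, $\theta^p=a\in F$, and
    $\tau(x)=x/\theta$;
    \item \emph{the Artin--Schreier case:} $p=\ell$,
    $\theta^p-\theta=a\in F$, and $\tau(x)=x-\theta$.
\end{itemize}
If $\tau(\omega)\in k$, then $\omega$ is a root of $X^p-b$ or of
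$X^p-X-b$, respectively, for some $b\in F$. Over a field containing $k$
such a polynomial is either irreducible or split. Hence $\omega$ has
degree $1$ or $p$ over $F$.

Put
\begin{equation*}
    C=K_2E/(K_1F\cdot K_1E),
\end{equation*}
and let $[x,y]\in C$ be the class of $\{x,y\}$. This pairing is
alternating, and it vanishes if either entry lies in $F^\times$. The
Frobenius automorphism of $E$ maps $F$ onto $F$ and acts on $K_2E$ as
multiplication by $\ell^2$. Thus multiplication by $\ell$ is bijective
on $C$.

\emph{We assume for the rest of this section that $C\ne0$.}

\subsection{Polynomials of Least Degree}\

The two lemmas of this subsection adapt Milnor's filtration of
$K_2F(X)$ by degree \cite[\S2]{Mi}. For nonzero $f,g\in F[X]$ of degree
less than $p$, write $\langle f,g\rangle=[f(\theta),g(\theta)]$.

\begin{lemma}\label{le:least}
    There are an integer $m$ with $2\le m<p$ and a monic irreducible
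    $P\in F[X]$ of degree $m$ such that
    \begin{enumerate}
        \item $\langle f,g\rangle=0$ whenever $f$ and $g$ both have
        degree less than $m$;
        \item $\langle h,P\rangle\ne0$ for some $h$ of degree less
        than $m$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The elements $\langle f,g\rangle$ generate $C$. Let $m<p$ be least
    such that $\langle f,g\rangle\ne0$ for some $f,g$ of degree at
    most $m$. Then (1) holds. After factoring, we may take $f$ and $g$
    monic and irreducible, with $\deg g=m$. If $\deg f<m$, take $P=g$
    and $h=f$. Otherwise $h=f-g$ is nonzero of degree less than $m$.
    From $g/f+h/f=1$ we get
    \begin{equation*}
        \langle g,f\rangle=\langle g,h\rangle-\langle f,h\rangle,
    \end{equation*}
    so (2) holds with $P=f$ or $P=g$. Since $h$ cannot be constant, we
    have $m\ge2$.
\end{proof}

\begin{lemma}\label{le:mult}
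    Let $Q\in F[X]$ be monic and irreducible of degree $m$. Let
    $f,g,h$ be nonzero of degree less than $m$, with
    $fg\equiv h \bmod Q$. Then
    $\langle h,Q\rangle=\langle f,Q\rangle+\langle g,Q\rangle$.
\end{lemma}

\begin{proof}
    Write $fg=h+Qr$, so that $\deg r<m$. We may assume $r\ne0$. For
    $x=f(\theta)g(\theta)/h(\theta)$ we have
    $1-x=-Q(\theta)r(\theta)/h(\theta)$. Lemma~\ref{le:least}(1) now
    gives $0=[x,1-x]=[x,Q(\theta)]$.
\end{proof}

We adjust $\theta$ once and for all. In the Kummer case, replacing
$\theta$ by $c\theta$ with $c\in F^\times$ replaces $a$ by $c^pa$ and
$P$ by $c^mP(X/c)$. In the Artin--Schreier case, replacing $\theta$ by
$\theta+c$ replaces $P$ by $P(X-c)$. The conclusions of
Lemma~\ref{le:least} are unaffected. Choose integers $i_0,j_0$ with
$i_0m+j_0p=1$, and let $\alpha_1,\dots,\alpha_m$ be the roots of $P$.
We may then assume that
\begin{equation}\label{eq:normal}
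    \begin{aligned}
    P(0)^{i_0}a^{j_0}&=1 &&\text{in the Kummer case},\\
    \alpha_1+\dots+\alpha_m&=0 &&\text{in the Artin--Schreier case}.
    \end{aligned}
\end{equation}

Put $\alpha=\alpha_1$ and $L=F(\alpha)$, and define
\begin{equation*}
    \psi\colon L^\times\to C,\qquad
    \psi(h(\alpha))=\langle h,P\rangle\quad(\deg h<m).
\end{equation*}
By Lemmas~\ref{le:least} and \ref{le:mult}, $\psi$ is a nonzero
homomorphism vanishing on $F^\times$.

\subsection{Frobenius and Reflections}\

Call a power $q>1$ of $\ell$ \emph{admissible} if $q\equiv1\bmod p$ in
the Kummer case; in the Artin--Schreier case all such powers are
admissible. For admissible $q$ we have $\theta^q=\lambda\theta+\mu$,
where
\begin{equation*}
    (\lambda,\mu)=(a^{(q-1)/p},\,0)\qquad\text{or}\qquad
    (\lambda,\mu)=(1,\ a+a^\ell+\dots+a^{q/\ell}),
\end{equation*}
respectively. Define $\Phi_q(x)=(x^q-\mu)/\lambda$. This is a bijection
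of $\overline F$ commuting with $\Gal(\overline F/F)$, and
\begin{equation}\label{eq:phi}
    \Phi_q\theta=\theta,\qquad
    \tau(\Phi_qx)=\tau(x)^q,\qquad
    \Phi_qx-\Phi_qy=(x-y)^q/\lambda.
\end{equation}
Therefore $P_q=\prod_i(X-\Phi_q\alpha_i)$ is a monic irreducible
polynomial of degree $m$ over $F$, and
\begin{equation}\label{eq:pq}
    P_q(\Phi_qx)=\lambda^{-m}P(x)^q\qquad(x\in\overline F).
\end{equation}
Taking $x=\theta$, we find that
\begin{equation}\label{eq:twoterm}
    \langle h,P_q\rangle=q\,\langle h,P\rangle
    \qquad(h\ne0,\ \deg h<m).
\end{equation}
That Frobenius respects degrees in $\theta$ for these two kinds of
extension is familiar from discrete logarithm algorithms; see
\cite{CL}.

Put $D_q=P_q-P$, which has degree less than $m$. If $D_q$ were zero,
then $\Phi_q$ would permute the $\alpha_i$, so that $\tau(\alpha)\in k$
by \eqref{eq:phi}. This is impossible because $1<m<p$. Hence
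$D_q(\alpha)\ne0$.

Fix an admissible $q$. For $z\in L$ let $h_z$ be the polynomial of
degree less than $m$ with $h_z(\alpha)=zD_q(\alpha)$. For $s\in F$
define an $F$-linear form on $L$ by
\begin{equation*}
    e_{q,s}(z)=h_z(s)/P(s).
\end{equation*}
Since $h_1=D_q$, we have $1+e_{q,s}(1)=P_q(s)/P(s)\ne0$.

The next lemma reflects the fact, going back to Levelt's work on
hypergeometric groups, that two companion matrices differ by a matrix
of rank at most one; see \cite[\S3]{BH}.

\begin{lemma}\label{le:reflection}
    For all $z\in L^\times$ we have $\psi(z+e_{q,s}(z))=\psi(z)$.
\end{lemma}

\begin{proof}
    Put $h=h_z$ and $t=e_{q,s}(z)$. The polynomial $h-tP$ is nonzero,
    has degree at most $m$, and vanishes at $s$. Since $m\ge2$, it is
    a product $fg$ of two polynomials of degree less than $m$. We have
    \begin{equation*}
        fg\equiv h\bmod P,\qquad fg\equiv h+tD_q\bmod P_q.
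    \end{equation*}
    In particular $h+tD_q\ne0$. Lemma~\ref{le:mult} for $P_q$ and for
    $P$, together with \eqref{eq:twoterm}, gives
    \begin{equation*}
        q\langle h+tD_q,P\rangle
        =\langle f,P_q\rangle+\langle g,P_q\rangle
        =q\langle h,P\rangle.
    \end{equation*}
    As $q$ is invertible on $C$, we obtain
    $\psi((z+t)D_q(\alpha))=\psi(zD_q(\alpha))$. Now subtract
    $\psi(D_q(\alpha))$.
\end{proof}

Let $U$ be the set of $F$-linear forms $u\colon L\to F$ such that
\begin{equation*}
    u(1)=0\qquad\text{and}\qquad
    \psi(z+u(z))=\psi(z)\ \text{ for all }z\in L^\times,
\end{equation*}
and let $R=\{r\in F\mid rU\subset U\}$.

\begin{lemma}\label{le:ring}
    The set $U$ is an additive group, and $R$ is a perfect subring of
    $F$. For all admissible $q$ and all $s,t\in F$,
    \begin{enumerate}
        \item $P_q(s)/P(s)\in R^\times$;
        \item $U$ contains the form
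        \begin{equation*}
            z\mapsto\frac{D_q(s)h_z(t)-D_q(t)h_z(s)}{P(s)P(t)}.
        \end{equation*}
    \end{enumerate}
\end{lemma}

\begin{proof}
    For a linear form $e$ with $1+e(1)\ne0$, let $g_e$ be the linear
    automorphism $z\mapsto z+e(z)$ of $L$. The maps $g_e$ which
    preserve $\psi$ form a group. If $u(1)=u'(1)=0$, then
    \begin{equation*}
        g_ug_{u'}=g_{u+u'},\qquad g_eg_ug_e^{-1}=g_{(1+e(1))u}.
    \end{equation*}
    Moreover,
    \begin{equation*}
        g_eg_{e'}=g_u\,g_{e'}g_e\qquad\text{for }u=e(1)e'-e'(1)e.
    \end{equation*}
    The first identity shows that $U$ is a group, and so $R$ is a
    ring. By Lemma~\ref{le:reflection}, the other two give (1) and (2)
    when $e=e_{q,s}$ and $e'=e_{q,t}$.

    For $u\in U$ put $u^+(z)=u(z^{1/\ell})^\ell$ and
    $u^-(z)=u(z^\ell)^{1/\ell}$. These forms are $F$-linear. They lie
    in $U$, because $\psi(x^\ell)=\ell\psi(x)$ and $\ell$ is
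    invertible on $C$. For $r\in R$ we have
    $r^{1/\ell}u=(ru^+)^-\in U$. Hence $R$ is perfect.
\end{proof}

\subsection{Valuation Rings Containing $R$}\

Each valuation ring $\OO$ of $F$ contains $k$, since $k^\times$ is a
torsion group. We write $\mm_\OO$ for its maximal ideal.

\begin{lemma}\label{le:val}
    Let $\OO$ be a valuation ring of $F$ containing $R$.
    \begin{enumerate}
        \item $P$ and all the $P_q$ have coefficients in $\OO$.
        \item $P(s)\in\OO^\times$ for every $s\in\OO$.
        \item For all large admissible $q$, the reductions of $P$ and
        $P_q$ modulo $\mm_\OO$ are coprime.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Extend the valuation of $\OO$ to a valuation $v$ of $\overline F$,
    with ring $\widetilde\OO$. By Lemma~\ref{le:ring}(1),
    \begin{equation}\label{eq:samevalue}
        v(P_q(s))=v(P(s))\qquad(s\in F).
    \end{equation}
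    In the Kummer case, take $s=0$ and use \eqref{eq:pq}. This gives
    $(q-1)v(P(0))=mv(\lambda)$, that is, $v(P(0))=mv(\theta)$. Since
    $v(a)=pv(\theta)$, it follows from \eqref{eq:normal} that
    $v(\theta)=0$. So in both cases $\tau$ has unit slope. With
    $\beta_i=\tau(\alpha_i)$, equation \eqref{eq:samevalue} reads
    \begin{equation}\label{eq:beta}
        \sum_i v(\tau(s)-\beta_i^q)=\sum_i v(\tau(s)-\beta_i).
    \end{equation}

    (1). Let $\gamma=\min_i v(\beta_i)$, and suppose that $\gamma<0$.
    In the Artin--Schreier case we have $\sum_i\beta_i=-m\theta$ by
    \eqref{eq:normal}, so $v(\theta)\ge\gamma$. Thus in both cases
    $v(\tau(s))\ge\gamma$ for $s\in k$, and the right side of
    \eqref{eq:beta} is at least $m\gamma$. Take $q>m$. For each $i$,
    at most one $s\in k$ has $v(\tau(s)-\beta_i^q)>0$. Choose $s\in k$
    avoiding these. Then no term on the left side of \eqref{eq:beta}
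    is positive, and one term equals $q\gamma<m\gamma$. This is a
    contradiction.

    Hence the $\beta_i$ lie in $\widetilde\OO$. So do $\theta$ and the
    $\alpha_i$, and we have $\lambda\in\OO^\times$ and $\mu\in\OO$.
    This proves (1). Combining \eqref{eq:pq} and \eqref{eq:samevalue},
    we also obtain
    \begin{equation}\label{eq:expand}
        v(P(\Phi_qs))=q\,v(P(s))\qquad(s\in F).
    \end{equation}

    We claim next that \emph{no $\beta_i$ has its residue in $k$}.
    Suppose that $v(\beta_i-\xi)>0$ with $\xi\in k$, and put
    $\omega=\tau^{-1}(\xi)\in\widetilde\OO$. As $\omega$ has degree
    $1$ or $p$, we have $P(\omega)\ne0$. So $\varepsilon=v(P(\omega))$
    is positive and finite. Let $\pp$ be the radical of the ideal
    $P(\omega)\widetilde\OO$. It is prime, and it is the maximal ideal
    of the valuation ring $\widetilde\OO_\pp$. Let $F'\supset k$ be
    the residue field of $F\cap\widetilde\OO_\pp$.

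    Modulo $\pp$, the element $\omega$ is a root of $P$, and so has
    degree less than $p$ over $F'$. It is also a root of a Kummer or
    Artin--Schreier polynomial of degree $p$ over $F'$. Hence its
    residue lies in $F'$. In other words, there is an $s\in F$ with
    $s-\omega\in\pp$.

    Some positive multiple of $v(s-\omega)$ then exceeds
    $\varepsilon$. Choose an admissible $q$ with $\xi^q=\xi$ and
    $qv(s-\omega)>\varepsilon$. Then $\Phi_q\omega=\omega$. By
    \eqref{eq:phi}, both $s_1=\Phi_qs$ and $s_2=\Phi_qs_1$ satisfy
    $v(s_j-\omega)>\varepsilon$. Thus
    $v(P(s_1))=v(P(s_2))=\varepsilon$, contrary to \eqref{eq:expand}.
    The claim follows.

    By the claim, for each $i$ the residues of the $\beta_i^q$ are
    pairwise distinct as $q$ varies. The same is then true of the
    residues of the $\Phi_q\alpha_i$. This proves (3).

    (2). Suppose that $s\in\OO$ and $v(P(s))>0$. Then $s$ has the same
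    residue as some $\alpha_i$. By \eqref{eq:expand}, the residues of
    all the $\Phi_q\alpha_i$ are roots of the reduction of $P$. There
    are infinitely many of them, a contradiction.
\end{proof}

Let $P^*(X,Y)=Y^mP(X/Y)$. By Lemma~\ref{le:val}, each valuation $v$ of
$F$ whose ring contains $R$ satisfies
\begin{equation}\label{eq:form}
    v(P^*(x,y))=m\min(v(x),v(y))\qquad(x,y\in F).
\end{equation}
The use of such a form in part (2) below is standard in the theory of
holomorphy rings; see \cite{Ro}.

\begin{lemma}\label{le:prufer}\
    \begin{enumerate}
        \item $R$ is integrally closed in $F$. In particular,
        $k\subset R$ and $P\in R[X]$.
        \item For each maximal ideal $\mm$ of $R$, the localization
        $R_\mm$ is a valuation ring of $F$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1). Let $H$ be the integral closure of $R$ in $F$. It is perfect
    and contains $k$. By Lemma~\ref{le:val}, the polynomials $P$ and
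    $P_q$ lie in $H[X]$, and $P(s)\in H^\times$ for $s\in H$. In view
    of Theorem~\ref{th:perfect}, it is enough to show that two
    homomorphisms $\varphi_1,\varphi_2$ from $H$ to a field $\Omega$
    which agree on $R$ are equal.

    Choose a valuation ring of $F$ containing $H$ with center
    $\ker\varphi_1$. By Lemma~\ref{le:val}(3) there is a $q$ with
    $\varphi_1P_q\ne\varphi_1P$. The set
    $S=\varphi_1(R)=\varphi_2(R)$ is infinite, because it contains the
    values on $\varphi_1(k)$ of the nonconstant rational function
    $\varphi_1P_q/\varphi_1P$.

    Since $P_q(s)/P(s)\in R$, the polynomial
    \begin{equation*}
        (\varphi_1P_q)(X)\,(\varphi_2P)(Y)
        -(\varphi_1P)(X)\,(\varphi_2P_q)(Y)
    \end{equation*}
    vanishes at $(\varphi_1s,\varphi_2s)$ for all $s\in H$. It is
    nonzero, as its coefficient of $Y^m$ is $(\varphi_1D_q)(X)$. So
    the maps $\varphi_1^i\varphi_2^j$ with $0\le i,j\le m$, the powers
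    and products being taken pointwise, are linearly dependent over
    $\Omega$. They are homomorphisms of multiplicative monoids. By
    Dedekind's lemma,
    $\varphi_1^i\varphi_2^j=\varphi_1^{i'}\varphi_2^{j'}$ for some
    $(i,j)\ne(i',j')$.

    As $S$ is infinite, restriction to $R$ gives $i+j=i'+j'$. Thus
    $d=i-i'\ne0$. Now let $x\in H$. Evaluating at $x+r$ for $r\in R$,
    we see that
    \begin{equation*}
        \left(\frac{\varphi_1x+t}{\varphi_2x+t}\right)^{d}=1
    \end{equation*}
    for all but finitely many $t\in S$. If $\varphi_1x\ne\varphi_2x$,
    the fraction is an injective function of $t$, which is absurd.
    Hence $\varphi_1=\varphi_2$.

    (2). Let $t\in F^\times$. By (1) and \eqref{eq:form}, the elements
    $r_i=t^i/P(t)$, $0\le i\le m$, lie in $R$. They generate the unit
    ideal, because $P\in R[X]$. So some $r_i$ is a unit of $R_\mm$. If
    $i<m$, then $t=r_{i+1}/r_i\in R_\mm$. If $i=m$, then
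    $1/t=r_{m-1}/r_m\in R_\mm$.
\end{proof}

For $\OO=R_\mm$, the ring $\OO[\alpha]$ is free over $\OO$ with basis
$1,\alpha,\dots,\alpha^{m-1}$. We write $M_\OO$ for its ideal
$\mm_\OO\,\OO[\alpha]$, which lies in the Jacobson radical. The
following criterion is our tool for evaluating $\psi$.

\begin{lemma}\label{le:shift}
    Let $y\in L$. Suppose that $y\notin F+M_\OO$ for every
    localization $\OO$ of $R$ at a maximal ideal. Then
    $\psi(y+1)=\psi(y)$.
\end{lemma}

\begin{proof}
    The hypothesis implies $y\notin F$. It suffices to show that the
    $R$-submodule $Y=\{u(y)\mid u\in U\}$ of $F$ contains $1$. If it
    does not, then $Y\cap R$ lies in a maximal ideal $\mm$. Put
    $\OO=R_\mm$. Then $Y\subset\mm_\OO$. For if
    $t\in Y\setminus\mm_\OO$, then $1/t=r/r'$ with $r\in R$ and
    $r'\in R\setminus\mm$, whereas $r'=rt\in Y\cap R$.

    Choose $q$ as in Lemma~\ref{le:val}(3). Then $D_q(\alpha)$ is a
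    unit of $\OO[\alpha]$, and there is an $s\in k$ with
    $D_q(s)\in\OO^\times$. Put $c=h_y(s)/D_q(s)\in F$ and
    $g=h_y-cD_q$. By Lemma~\ref{le:ring}(2) we have $g(t)\in\mm_\OO$
    for all $t\in k$. Interpolation at $m$ points of $k$ shows that
    the coefficients of $g$ lie in $\mm_\OO$. Hence
    \begin{equation*}
        y=c+g(\alpha)/D_q(\alpha)\in F+M_\OO,
    \end{equation*}
    contrary to the hypothesis.
\end{proof}

\section{When is $K_2E$ Generated over $F$?}\label{se:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    We first take $F$ perfect and $n=2$. Suppose that $C\ne0$, and
    adopt the notation of section~\ref{se:lemmas}. We show that
    $p\psi=0$ and $m\psi=0$. Since $m$ is prime to $p$, this
    contradicts $\psi\ne0$. For $x\in L$ we write
    $x=\sum_{i=0}^{m-1}x_i\alpha^i$ with $x_i\in F$.

    (a). \textit{The character $\psi$ is killed by $p$.} Let
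    $x\in L^\times$, let $\xi\in k^\times$, and let $i\ne j$. We claim
    that
    \begin{equation}\label{eq:elementary}
        \psi(x+\xi x_j\alpha^i)=\psi(x).
    \end{equation}
    We may assume $x_j\ne0$. Put $y=x/(\xi x_j\alpha^i)$. If
    $y\in F+M_\OO$, then $x/(\xi x_j)\in F\alpha^i+M_\OO$. Comparing
    coefficients of $\alpha^j$ gives $\xi^{-1}\in\mm_\OO$, which is
    false. So $\psi(y+1)=\psi(y)$ by Lemma~\ref{le:shift}, and
    \eqref{eq:elementary} follows.

    Since $k$ is algebraically closed, $\GL_m(k)$ is generated by
    elementary matrices and scalars. Hence $\psi$ is invariant under
    $\GL_m(k)$, acting on the coordinates $x_i$.

    Each $\sigma\in\Gal(E/F)$ satisfies $\sigma\theta=\zeta\theta+\xi$
    for some $\zeta\in k^\times$ and $\xi\in k$. On polynomials of
    degree less than $m$, the substitution $h(X)\mapsto h(\zeta X+\xi)$
    is given by a matrix in $\GL_m(k)$. Therefore
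    $[\sigma(h(\theta)),P(\theta)]=\psi(h(\alpha))$ for each nonzero
    $h$ of degree less than $m$. Summing over $\sigma$, we obtain
    \begin{equation*}
        p\,\psi(h(\alpha))=[N_{E/F}\,h(\theta),\,P(\theta)]=0.
    \end{equation*}

    (b). \textit{The character $\psi$ is killed by $m$.} Let
    $z\in L^\times$ and put $w=z^m/N_{L/F}(z)$. Then $N_{L/F}(w)=1$
    and $\psi(w)=m\psi(z)$. We may assume $w\notin F$. Let
    \begin{equation*}
        I=Rw_1+\dots+Rw_{m-1}\subset F,\qquad J=I\cap R.
    \end{equation*}
    We begin by finding $\kappa\in R^\times$ with $\kappa w_0-1\in I$.

    The norm $N_{L/F}(w)$ is the value at $(w_0,\dots,w_{m-1})$ of a
    form of degree $m$ over $R$, in which $w_0^m$ has coefficient $1$.
    Let $\OO$ be the localization of $R$ at a maximal ideal, with
    valuation $v$. If $w_0\notin I\OO$, then $v(w_0)<v(w_i)$ for all
    $i\ge1$, and so $0=v(N_{L/F}(w))=mv(w_0)$. In either case
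    $w_0\in\OO+I\OO$. As this holds for every $\OO$, we have
    $w_0\in b+I$ for some $b\in R$.

    Moreover, $b^m-1\in I\OO$ for every $\OO$. This is clear if
    $I\OO\supset\OO$. Otherwise all the $w_i$ lie in $\OO$, and
    $1=N_{L/F}(w)\equiv b^m\bmod I\OO$. Therefore $b^m\equiv1\bmod J$.

    Write $m=m'm''$, where $m'$ is prime to $\ell$ and $m''$ is a
    power of $\ell$. The ring $k[T]/(T^m-1)$ is a finite product of
    local Artinian rings with residue field $k$, so each of its units
    is an $m'$th power. Mapping this ring to $R/J$ by $T\mapsto b$, we
    find $c\in R$ such that
    \begin{equation*}
        d=1-c^{m'}b\in J.
    \end{equation*}
    The elements $c$ and $d$ generate the unit ideal. By
    \eqref{eq:form}, $P^*(c,d^{m''})$ is a unit of $R$. Let $\kappa$
    be its $m''$th root. Since $R$ is perfect and
    $P^*(c,d^{m''})\in c^m+d^{m''}R$, we have $\kappa\in R^\times$ and
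    $\kappa\in c^{m'}+dR$. Thus $\kappa b\equiv1\bmod J$, and so
    $\kappa w_0-1\in I$.

    Now put $x=\kappa w$ and $y=1/(x-1)$. Then
    \begin{equation}\label{eq:x}
        N_{L/F}(x)\in R^\times,\qquad
        x_0-1\in Rx_1+\dots+Rx_{m-1}.
    \end{equation}
    We check that Lemma~\ref{le:shift} applies to $y$. Suppose that
    $y\in t+M_\OO$ with $t\in F$.

    If $t\in\mm_\OO$, then $N_{L/F}(y)\in\mm_\OO$ and
    $N_{L/F}(y+1)\in\OO^\times$. This contradicts $y+1=xy$ and
    \eqref{eq:x}.

    Hence $t^{-1}\in\OO$. Then $y\in t(1+t^{-1}M_\OO)$, and
    $1+t^{-1}M_\OO$ is a multiplicative group. So
    \begin{equation*}
        x-1\in t^{-1}+t^{-2}M_\OO.
    \end{equation*}
    Thus $x_i\in t^{-2}\mm_\OO$ for $i\ge1$, and
    $x_0-1\in t^{-1}+t^{-2}\mm_\OO$. By \eqref{eq:x} we get
    $t^{-1}\in t^{-2}\mm_\OO$. This means $t\in\mm_\OO$, which we have
    excluded.

    Lemma~\ref{le:shift} now gives
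    \begin{equation*}
        m\psi(z)=\psi(w)=\psi(x)=\psi(y+1)-\psi(y)=0.
    \end{equation*}
    This completes the proof for $F$ perfect and $n=2$.

    (c). \textit{The general case.} Let $F\supset k$ be arbitrary, and
    let $x,y\in E^\times$. The perfect closure of $E$ is Galois of
    degree $p$ over that of $F$. Since $K_2$ commutes with directed
    unions of fields, for some power $q$ of $\ell$ there is a relation
    \begin{equation*}
        \{x,y\}=\sum_j\{f_j,e_j\}\quad\text{in }K_2(E^{1/q}),
        \qquad f_j\in F^{1/q}.
    \end{equation*}
    Apply the isomorphism $E^{1/q}\to E$ given by $q$th powers. It
    shows that $q^2\{x,y\}\in K_1F\cdot K_1E$, which is (2) for $n=2$.

    For $n=1$ there is nothing to prove. For $n>2$, both parts follow
    by applying the case $n=2$ to successive pairs of entries of a
    symbol.
\end{proof}

Applying the theorem to each step of a tower gives the following
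analogue of \cite[Proposition~12]{P1}.

\begin{corollary}\label{co:tower}
    Let $F$ contain $\overline{\F}_\ell$, and let $E/F$ be a tower of
    $s$ Galois extensions of prime degree. Then $K_*E[1/\ell]$ is
    generated in degrees at most $s$ as a module over $K_*F[1/\ell]$.
    If $F$ is perfect, this holds without inverting $\ell$.
\end{corollary}

\section{Which Classes Annihilate $(a)$?}\label{se:ann}

We replace $\overline{\F}_\ell$ by a finite field by specializing a
single generic relation.

\begin{lemma}\label{le:finite}
    Let $p\ne\ell$ be primes. There are a finite field $k_{p,\ell}$ of
    characteristic $\ell$, containing a primitive $p$th root of unity,
    and an integer $N\ge 0$, such that
    \begin{equation*}
        \ell^NK_2E\subset K_1F\cdot K_1E
    \end{equation*}
    for every field $F\supset k_{p,\ell}$ and every cyclic extension
    $E/F$ of degree $p$.
\end{lemma}

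\begin{proof}
    Let $\Theta$ and $X_i,Y_i$, $0\le i<p$, be independent variables.
    For a subfield $k'$ of $\overline{\F}_\ell$ put
    \begin{equation*}
        E_{k'}=k'(\Theta,X_i,Y_i),\qquad F_{k'}=k'(\Theta^p,X_i,Y_i).
    \end{equation*}
    For $k'=\overline{\F}_\ell$, Theorem~\ref{th:main} gives a
    relation
    \begin{equation}\label{eq:generic}
        \ell^N\Big\{\sum_iX_i\Theta^i,\ \sum_iY_i\Theta^i\Big\}
        =\sum_j\{f_j,e_j\}
    \end{equation}
    in $K_2E_{k'}$, with $f_j\in F_{k'}^\times$. It already holds for
    some finite $k'$ containing the $p$th roots of unity. We take this
    field for $k_{p,\ell}$.

    Let $F\supset k'$ and $E=F(\theta)$ with $\theta^p\in F$. Let
    $x=\sum x_i\theta^i$ and $y=\sum y_i\theta^i$ be nonzero, where
    $x_i,y_i\in F$. Let $\widehat F\subset\widehat E$ be the fields of
    iterated Laurent series over $F$ and $E$ in $2p+1$ variables
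    $t,u_i,v_i$. The substitution
    \begin{equation*}
        \Theta\mapsto\theta(1+t),\qquad X_i\mapsto x_i+u_i,\qquad
        Y_i\mapsto y_i+v_i
    \end{equation*}
    embeds $E_{k'}$ in $\widehat E$ and $F_{k'}$ in $\widehat F$.
    Taking leading coefficients in each variable in turn gives a
    homomorphism $K_*\widehat E\to K_*E$. It sends $\widehat F^\times$
    into $F^\times$, and it sends the two entries on the left of
    \eqref{eq:generic} to $x$ and $y$. Hence
    $\ell^N\{x,y\}\in K_1F\cdot K_1E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ann}]
    Take $k_{p,\ell}$ from Lemma~\ref{le:finite}. Since $\ell\ne p$,
    equality \eqref{eq:bt} holds modulo $p$ for $n=2$, and therefore
    for all $n\ge1$. Part (1) follows from Theorem~\ref{th:nr}(1).

    As $(a)\ne0$, the ideal $\ann(a)$ is zero in degree $0$. By
    Theorem~\ref{th:nr}(2), part (1), and the projection formula, its
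    component of degree $n\ge1$ is
    \begin{equation*}
        \cor H^n(E)=H^{n-1}(F)\cup\cor H^1(E).
    \end{equation*}
    Since $\cor(e)=(N_{E/F}\,e)$ for $e\in E^\times$, part (2)
    follows.
\end{proof}

\section{When is Galois Cohomology Koszul?}\label{se:koszul}

We use the method of Koszul filtrations \cite{CTV,MPPT}. We give the
argument in full, because our algebras need not be finitely generated.

\begin{proof}[Proof of Theorem~\ref{th:koszul}]
    Put $A=H^*(F)$. By Theorem~\ref{th:nr}(1), $A$ is generated in
    degree one, so $A_n=0$ for all $n\ge3$. Call an ideal
    \emph{linear} if it is generated by a subspace of $A_1$.

    Let $J$ be a linear ideal and $x\in A_1\setminus J$. We claim that
    \begin{equation*}
        (J:x)=\{b\in A\mid bx\in J\}
    \end{equation*}
    is linear. It is homogeneous, is zero in degree $0$, and contains
    $\ann x$. Now $\ann x$ contains $A_2$, because $A_3=0$, and it is
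    linear by Theorem~\ref{th:ann}(2). Hence the elements of degree
    one in $(J:x)$ generate an ideal containing $A_2$. This proves the
    claim.

    We show by induction on $i$ that $\Tor_i^A(\Fp,A/I)$ is
    concentrated in internal degree $i$ for every linear ideal $I$.
    The case $i=0$ is clear, so let $i\ge1$. Since $\Tor$ commutes
    with directed colimits, we may assume that $I$ is finitely
    generated. We then use a second induction on $\dim(I\cap A_1)$,
    the case $I=0$ being trivial. Write $I=J+Ax$ with $J$ linear and
    $x\in A_1\setminus J$. The exact sequence
    \begin{equation*}
        0\to\big(A/(J:x)\big)(-1)\xrightarrow{\ \cdot x\ }A/J\to
        A/I\to0
    \end{equation*}
    gives an exact sequence
    \begin{equation*}
        \Tor_i^A(\Fp,A/J)\to\Tor_i^A(\Fp,A/I)\to
        \Tor_{i-1}^A\big(\Fp,A/(J:x)\big)(-1).
    \end{equation*}
    By the claim and the two inductive hypotheses, both outer terms
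    are concentrated in internal degree $i$. Hence so is the middle
    term.

    The minimal free resolution of each linear ideal is therefore
    linear. For the augmentation ideal this says that $A$ is Koszul,
    and for $\ann(a)$ it gives the last assertion.
\end{proof}

\begin{example*}
    Let $k$ be any algebraically closed field of characteristic
    $\ell>0$. Let $F$ be the function field of a surface over $k$, or
    of a curve over $k((t))$. Then $F$ contains $k_{p,\ell}$ and has
    cohomological $p$-dimension $2$ for every prime $p\ne\ell$. By
    Theorem~\ref{th:koszul}, the algebra $K_*F/p\cong H^*(F)$ is
    Koszul for all these primes.
\end{example*}

\end{document}
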